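# Squark–anti-squark pair production at the LHC: the mixed QCD–electroweak contribution at two loops near threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the threshold-singular terms of the $\mathcal O(\alpha_s^3\alpha)$ cross section for light-flavour squark–anti-squark production, one order beyond the known electroweak corrections. The result covers S- and P-wave production in both colour channels and needs only tree-level and one-loop amplitudes as input. The terms enhanced by inverse powers of the squark velocity retain the full dependence on $M_W$, $M_Z$ and the doublet mass splitting. Photon, $Z$ and $W$ exchange between the squarks is also obtained in closed form to all orders in the QCD Coulomb interaction. For gluon fusion we give the deviation from the product of the NLO $K$-factors explicitly. The non-singular two-loop constant is not determined.

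## 1 Introduction

Squark searches at the LHC now probe masses around 2 TeV. At such masses the parton luminosities fall steeply, and a large part of the cross section comes from slowly moving pairs. Radiative corrections are then enhanced by inverse powers and logarithms of the velocity $\beta$.

The NLO SUSY-QCD corrections were computed in [1]. Soft and Coulomb gluons factorize near threshold [2], which has led to the singular NNLO terms [3, 4] and to NNLL resummation [4, 5]. These predictions contain no electroweak (EW) effects.

The tree-level EW terms were studied in [6]. Hollik and Mirabella [7] computed the $\mathcal O(\alpha_s^2\alpha)$ corrections for diagonal pairs, and Hollik, Lindert, Mirabella and Pagani [8] extended them to all flavours and chiralities. To our knowledge no term of $\mathcal O(\alpha_s^3\alpha)$ is available, although this order decides how QCD and EW corrections should be combined.

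The closest related work concerns $e^+e^-\to t\bar t$ at threshold. There a Yukawa potential has been combined with the QCD potential numerically [9], or analytically for a mediator much heavier than the top momentum [10, 11]. For squarks the momentum is typically several times $M_W$, so the latter approximation does not apply.

In this paper we obtain the singular $\mathcal O(\alpha_s^3\alpha)$ terms for

$$PP\to\tilde Q\,\tilde Q'^{*}X,\tag{1}$$

where $\tilde Q,\tilde Q'$ are first- or second-generation squarks of either chirality and of nearly equal mass. This includes all the diagonal pairs of [7]. Three features go beyond the QCD calculation.

- $W$ and $Z$ exchange produces Yukawa potentials, which act on Coulomb-distorted waves.
- $W$ exchange couples channels with different thresholds, such as $\tilde u_L\tilde u_L^*$ and $\tilde d_L\tilde d_L^*$. This is familiar from wino annihilation [12].
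- Relativistic corrections and $D$-term couplings generate a mixed logarithm that is not a product of one-loop terms.

We use the threshold expansion [13] and the factorization of [2, 3], at the level of rigour customary for these methods. Third-generation squarks need a separate treatment because of their Yukawa couplings.

Section 2 describes the lowest order, and Section 3 derives the corrections. The main result is Eq. (17). Its consequences are analysed in Section 4 and summarized in Section 5. The integrals are evaluated in the Appendix.

## 2 Tree-level contributions near threshold

We denote the $\mathcal O(\alpha_s^a\alpha^b)$ part of a quantity $X$ by $X^{a,b}$, couplings included. As in [7], the squarks are treated as stable, left–right and CKM mixing are neglected, and real $W$ and $Z$ emission is not counted. Finite widths are a separate correction [14]. We use $\overline{\rm MS}$ parton densities for QCD and QED, with a common scale $\mu$ of the order of the squark mass $m$.

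Let $j,k,f$ label pairs whose constituents have mass $m$ up to $D$-term splittings of $\mathcal O(M_Z^2/m)$. All other thresholds and resonances are assumed to be distant on the scale $m\beta^2$. With $E_j$ the partonic energy above threshold $j$, define

$$p_j^2=mE_j,\qquad \beta_j=p_j/m,\qquad \kappa_j=\sqrt{-mE_j-i0}.\tag{2}$$

For the observed pair $f$ we drop the index on $E$, $p$ and $\beta$. Both $\beta$ and $M_V/m$ ($V=W,Z$) are small, and $M_V/p$ may be of order one.

The $gg$ and $\gamma g$ channels produce diagonal pairs in an S-wave, $l=0$. In $q\bar q$ annihilation, pairs of opposite chirality have $l=0$. Pairs of equal chirality have $l=1$, because chiral symmetry forces the initial state to have $J_z=\pm1$. In each case

$$\sigma_f^{\rm tree}=\sum_{R=\mathbf 1,\mathbf 8}\beta^{2l+1}|A_f|^2 .\tag{3}$$

This fixes the normalization of the threshold amplitudes $A_j$ in the colour representation $R$. Sums over helicities and over components of the pair state are implied. In $q\bar q$ annihilation, $A_j$ contains both the QCD and the EW tree amplitudes [6].

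The static potential is a matrix in flavour space,

$$V(r)=\frac{d_s}{r}+\sum_{V=\gamma,Z,W}d_V\frac{e^{-M_Vr}}{r},\qquad d_s=\alpha_sD_R,\quad D_{\mathbf 1}=-\tfrac43,\quad D_{\mathbf 8}=\tfrac16 .\tag{4}$$

The matrices $d_\gamma$ and $d_Z$ are diagonal, with entries

$$d_\gamma=-\alpha e_Qe_{Q'},\qquad d_Z=-\frac{\alpha}{s_W^2c_W^2}(I_Q-s_W^2e_Q)(I_{Q'}-s_W^2e_{Q'}).$$

The matrix $d_W$ has the entry $-\alpha_2/2$ between a left-handed up-type pair and its down-type partner, and vanishes otherwise. Here $\alpha_2=\alpha/s_W^2$, and below $\alpha_1=\alpha/c_W^2$. We write $d_w=\sum_Vd_V$ and $d=d_s+d_w$.

## 3 Virtual and real $\mathcal O(\alpha_s^3\alpha)$ corrections

### 3.1 Soft radiation and virtual weak bosons

At leading power, soft bosons outside the potential couple to three Wilson lines. Two belong to the incoming partons and one carries the total charge of the pair. They decouple from the relative motion, because the total charges commute with the potential [2].

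Colour generators commute with EW generators. An expectation value of Wilson lines is therefore the product of a QCD factor and an EW factor, unless a matter loop connects the two. A loop with only one gluon attached has a vanishing colour trace, so no connection exists at $\mathcal O(\alpha_s\alpha)$. This has three consequences.

1. The static potential (4) has no $\mathcal O(\alpha_s\alpha)$ correction.
2. The Laplace-transformed soft function is a product of a gluon factor and a photon factor.
3. Virtual $W$ and $Z$ bosons outside the potential multiply the amplitudes by an $E$-independent matrix. They depend only on the masses and the directions of the lines, and the splitting $M_V^2/m$ is negligible compared with $M_V$.

We absorb this matrix, which contains the EW Sudakov logarithms, into the $\overline{\rm MS}$-subtracted threshold amplitudes $A_j$. The factorization formula then reads

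$$\sigma_f=\sum_R\mathcal S\,\mathcal J_f(E),\tag{5}$$

where $\mathcal J_f$ is the rate without soft radiation and $\mathcal S$ is the convolution with the soft function. For a function $F$ vanishing at $E<0$,

$$\mathcal SF=\tilde s(2\partial_\epsilon)\left[\Big(\frac{2e^{-\gamma_E}}{\mu}\Big)^{\epsilon}\mathcal I^\epsilon F\right]_{\epsilon=0},\qquad \mathcal I^\epsilon F=\int_0^E dE'\,\frac{(E-E')^{\epsilon-1}}{\Gamma(\epsilon)}F(E'),\tag{6}$$

with

$$\begin{aligned}\tilde s(L)&=(1+s_1+s_2)(1+s_\gamma),\\ s_1&=\frac{\alpha_s}{4\pi}\Big[C\big(L^2+\tfrac{\pi^2}{6}\big)-2C_R(L-2)\Big],\\ s_\gamma&=\frac{\alpha}{4\pi}\Big[e_{\rm in}^2\big(L^2+\tfrac{\pi^2}{6}\big)-2e_f^2(L-2)\Big].\end{aligned}\tag{7}$$

Here $C$ and $e_{\rm in}^2$ are the sums of the Casimirs and squared charges of the incoming partons. The pair has Casimir $C_R=0$ or $3$ and charge $e_f$. The function $s_1$ is taken from [2], and $s_\gamma$ is its Abelian version. The known two-loop term $s_2$ is listed in Appendix B. The corresponding operators are called $\mathcal S_1$, $\mathcal S_2$ and $\mathcal S_\gamma$.

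### 3.2 Electroweak exchange with Coulomb gluons

We keep $d_s$ to all orders and $d_V$ to first order. Let $u_l(p,r)\sim r^{l+1}$ be the regular radial Coulomb solution. Let $w_l(\kappa,r)\sim r^{-l}/(2l+1)$ be the outgoing or decaying one. Their Wronskian is one, so the radial Green function is $m\,u_l(r_<)w_l(r_>)$.

For a scattering state in channel $f$, the coefficient of $r^{l+1}$ in component $j$ is then $\delta_{jf}-m\sum_V(d_V)_{jf}I_l(\kappa_j,p;M_V)$ times its Coulomb value, where

$$I_l(\kappa,p;M)=\int_0^\infty dr\;w_l(\kappa,r)\,\frac{e^{-Mr}}{r}\,u_l(p,r).\tag{8}$$

Contracting with $A_j$ and squaring gives

$$\mathcal J_f=\beta^{2l+1}S_l(\eta)\Big\{|A_f|^2-2m\sum_{V,j}(d_V)_{jf}\,{\rm Re}\big[A_f^*A_j\,I_l(\kappa_j,p;M_V)\big]\Big\},\tag{9}$$

with the Sommerfeld factor

$$S_l(\eta)=\frac{2\pi\eta}{e^{2\pi\eta}-1}\prod_{n=1}^l\Big(1+\frac{\eta^2}{n^2}\Big),\qquad\eta=\frac{d_s}{2\beta}.$$

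Appendix A evaluates (8) as an Appell function. With $B_\pm=M+\kappa\pm ip$, $z_\pm=1-2\kappa/B_\pm$ and $N=l+1+md_s/(2\kappa)$,

$$I_l=\frac{(2\kappa)^{2l+1}}{N\,B_+^{\,l+1+i\eta}B_-^{\,l+1-i\eta}}\;F_1\big(N;\,l+1+i\eta,\,l+1-i\eta;\,N+1;\,z_+,z_-\big).\tag{10}$$

Equations (9) and (10) sum all terms $(\alpha/\beta)(\alpha_s/\beta)^n$ in the continuum. They do not apply in the immediate vicinity of a bound level of a closed channel. Bound-state production first contributes at third order in the couplings and is not needed below.

For the two-loop result we expand $I_l=I_l^{(0)}+md_sI_l^{(1)}+\dots$. With $\zeta=(M^2+p^2-\kappa^2)/(2p^2)$,

$$\begin{aligned}I_0^{(0)}&=\frac{\ln B_+-\ln B_-}{2ip},\qquad I_1^{(0)}=\zeta I_0^{(0)}-\frac{M-\kappa}{2p^2},\\ I_0^{(1)}&=\frac12\big(I_0^{(0)}\big)^2-\frac{{\rm Li}_2(z_+)-{\rm Li}_2(z_-)}{4i\kappa p},\\ I_1^{(1)}&=\zeta I_0^{(1)}+\frac{\ln B_++\ln B_--2\ln2\kappa+2\kappa I_0^{(0)}-1}{4p^2}.\end{aligned}\tag{11}$$

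Photon and $Z$ exchange are diagonal, so only the real parts at $\kappa=-ip$ enter. With $\theta=\arctan(2p/M)$ and $\zeta=1+2\cot^2\theta$, these are

$$\begin{aligned}2p\,{\rm Re}\,I_0^{(0)}&=\theta,& 4p^2\,{\rm Re}\,I_0^{(1)}&=\varphi\equiv\theta^2+\tfrac12{\rm Li}_2(\cos^2\theta)-\tfrac{\pi^2}{12},\\ 2p\,{\rm Re}\,I_1^{(0)}&=\zeta\theta-2\cot\theta,\quad& 4p^2\,{\rm Re}\,I_1^{(1)}&=\zeta\varphi-2\ln\sin\theta-1.\end{aligned}\tag{12}$$

The photon corresponds to $\theta=\pi/2$.

Two limits check these expressions.

- For $M\to0$ the right-hand column becomes $\pi^2/6$ and $\pi^2/6-1$. Equation (9) then contains the mixed term $(\pi^2+3l)d_sd_V/(6\beta^2)$, as required by $S_l$ evaluated at $d_s+d_V$.
- For $M\gg p$ one finds ${\rm Re}\,I_0^{(1)}\to[\ln(2p/M)+\frac12]/M^2$. The coefficient of the logarithm agrees with the contact-potential result in Eq. (4) of [10].

### 3.3 Relativistic and contact potentials

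Two-loop corrections of order $\beta^0$ contain an ultraviolet logarithm from the distances $1/m\ll r\ll1/p$. For $M_V\lesssim p$ the boson masses can be dropped in this range. The kinetic term is $\mathbf p^2/m-\mathbf p^4/(4m^3)$, and the potential at momentum transfer $\mathbf q=\mathbf p'-\mathbf p$ is

$$\tilde V=\frac{4\pi d}{\mathbf q^2}\Big[1+\frac{\mathbf p^2+\mathbf p'^2}{2m^2}\Big]+\frac{\pi^2\,(d^2+2C_A\alpha_sd_s)}{2m|\mathbf q|}+\frac{4\pi n}{m^2},\tag{13}$$

up to terms of $\mathcal O(\alpha^2)$.

Equation (13) follows from the QCD potential for general representations, Eqs. (2.26)–(2.29) of [4]. The tree-level terms are additive over gauge groups. The one-loop term has two group structures. The square of the one-boson coupling becomes $d^2$, and the commutator term has no QCD–EW part.

The contact matrix $n$ receives $-d/4$ from the scalar gauge vertices [4]. The remainder comes from the quartic interaction

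$$V_D=2\pi\sum_G\alpha_G\sum_A\Big(\sum_Q\chi_Q\,\tilde Q^\dagger T^A\tilde Q\Big)^2,$$

where $\chi_Q=+1$ for left-handed and $-1$ for right-handed squarks. Each non-relativistic field carries a factor $(2m)^{-1/2}$. The scattering contraction then gives $-\chi_Q\chi_{Q'}d/4$, and the annihilation contraction gives a matrix $n^{\rm ann}$:

$$\begin{aligned}n&=-\tfrac14(1+\chi_Q\chi_{Q'})\,d+n^{\rm ann},\\ n^{\rm ann}_{jk}\big|_{\mathbf 8}&=\tfrac18\alpha_s\chi_j\chi_k,\qquad n^{\rm ann}_{jk}\big|_{\mathbf 1}=\tfrac34\Big[\alpha_1\chi_j\chi_kY_jY_k+\alpha_2\sum_at^a_j\,t^{a*}_k\Big].\end{aligned}\tag{14}$$

In $n^{\rm ann}$ the $\alpha_s$ and $\alpha_1$ terms act on diagonal pairs, with $\chi_j$ and $Y_j=e_Q-I_Q$ those of the squark. The quantity $t^a_j=(\tau^a/2)_{QQ'}$ is non-zero only for pairs from one doublet. Annihilation through a vector boson is a P-wave effect of higher order.

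To extract the logarithm, use the equation of motion $\mathbf p^2/m\to E-d/r$. The associated redefinition of the source gives power divergences and constants, but no logarithm. The terms proportional to $1/r^2$ are

$$m\,\delta V=\frac1{r^2}\Big[-\frac{d^2}4-d^2+\frac{d^2+2C_A\alpha_sd_s}{4}\Big]=-\frac{d^2-\frac12C_A\alpha_sd_s}{r^2}.$$

They come from the kinetic term, the momentum-dependent potential and the $1/m$ potential, respectively. At short distance $w_lu_l\to r/(2l+1)$, so the correction $-m\int dr\,w_l\,\delta V\,u_l$ is logarithmic.

The contact term acts only for $l=0$ and contributes $-G(0,0)\,4\pi n/m^2$. The logarithmic part of the Green function is $G(0,0)=(m^2/4\pi)\,d\ln\beta$. Altogether the amplitude becomes $\sum_jA_j(1-\Gamma\ln\beta)_{jf}$, with

$$\Gamma=\frac{d^2-\frac12C_A\alpha_sd_s}{2l+1}+\delta_{l0}\,d\,n .\tag{15}$$

For $l=0$, no EW couplings and $n=-d_s/4$, this reproduces Eq. (2.30) of [4]. The QCD anomalous dimensions of scalar S- and P-wave currents were studied in [15]. The new part of (15) is the term linear in the EW couplings.

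### 3.4 Remaining contributions

We now check that no other source gives a singular term.

**Subleading soft couplings.** An $\mathcal O(\beta)$ soft coupling could combine with a $1/\beta$ potential term. For QCD, Ref. [3] shows that such terms vanish in the total cross section. Their integrands are odd in the potential momenta or in a transverse momentum. The argument needs only central potentials, so it applies to (4). A P-wave adds one potential momentum in the amplitude and one in its conjugate, which leaves the parity count unchanged.

**Higgs and Goldstone exchange.** The couplings to light-flavour squarks are of order $eM_V$. The resulting potential has strength $\alpha M_V^2/m^2$ and contributes at order $\beta^0(M_V/p)^2$.

**Mixed collinear anomalous dimensions.** These multiply $E$-independent logarithms. They give no threshold logarithm, because the soft function has no connected mixed term.

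**Logarithms of $M_V/p$ at order $\beta^0$.** Velocity-dependent mass singularities are governed by the soft anomalous dimension, which has no mixed term by Section 3.1. Its velocity dependence consists of the Coulomb phase, an $\mathcal O(\beta)$ term odd in $\mathbf p$, and terms of $\mathcal O(\beta^2)$. After angular integration the last two vanish at threshold, even when multiplied by $\alpha_s/\beta$.

The Coulomb phase matters only for $W$ exchange, and only if the two coupled amplitudes have a relative phase. A relative phase of the hard amplitudes is included in (9). At $\mathcal O(\alpha_s\beta)$ the only other flavour-dependent phase comes from the octet term in $n^{\rm ann}$. At our order this is relevant only in gluon fusion. There both this term and the QCD amplitude are isosinglets, so no relative phase arises.

### 3.5 The cross section

Collecting the potential corrections through second order gives

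$$\begin{aligned}\frac{\mathcal J_f}{\beta^{2l+1}}={}&|A_f|^2\Big\{1-\frac{\pi d_s}{2\beta}\Big[1+\frac{\alpha_s}{4\pi}\Big(a_1-2b_0\Big(\ln\frac{2p}{\mu}-l\Big)\Big)\Big]+\frac{(\pi^2+3l)\,d_s^2}{12\beta^2}\Big\}\\ &-2m\sum_{V,j}(d_V)_{jf}\,{\rm Re}\Big\{A_f^*A_j\Big[\Big(1-\frac{\pi d_s}{2\beta}\Big)I_l^{(0)}+md_sI_l^{(1)}\Big]\Big\}\\ &-2\ln\beta\sum_j{\rm Re}\big(A_f^*A_j\Gamma_{jf}\big).\end{aligned}\tag{16}$$

The integrals have arguments $(\kappa_j,p;M_V)$. For $n_l$ light flavours, $b_0=11-\frac23n_l$ and $a_1=\frac{31}3-\frac{10}9n_l$. The term containing $a_1$ and $b_0$ is the known one-loop correction to the QCD potential, from [3] for $l=0$ and from Eq. (3.17) of [16] for $l=1$. As in [3], heavier flavours are assigned to the hard amplitude.

Inserting (16) into (5), we obtain the main result:

$$\boxed{\;\sigma_f^{3,1}=\sum_R\Big[\mathcal J_f^{3,1}+\mathcal S_1\mathcal J_f^{2,1}+\mathcal S_2\mathcal J_f^{1,1}+\mathcal S_\gamma\big(\mathcal J_f^{3,0}+\mathcal S_1\mathcal J_f^{2,0}\big)\Big]\;}\tag{17}$$

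The convolutions are carried out in Appendix B. Relative to $\beta^{2l+1}$, Eq. (17) contains:

- every term of order $\beta^{-2}$ and $\beta^{-1}$, with its logarithms, at arbitrary fixed $M_V/p$;
- every term $\ln^k\beta$, $k=1,\dots,4$, at order $\beta^0$, for $M_V\ll p$.

It omits an $E$-independent two-loop constant, which may contain $\ln(m/M_V)$. It also omits terms that vanish when $\beta$ and $M_V/p$ tend to zero. This is the analogue of the accuracy reached for QCD in [3, 4].

The input consists of the tree-level and one-loop $A_j$ in each colour channel. For example, $(|A_f|^2)^{2,1}$ is fixed by comparing the colour-projected NLO EW result with

$$\sigma_f^{2,1}=\mathcal J_f^{2,1}+\mathcal S_1\mathcal J_f^{1,1}+\mathcal S_\gamma\mathcal J_f^{2,0}.$$

We have not carried out this projection. For the $\gamma g$ channel the required one-loop QCD amplitude is not part of [7, 8]. The gluon-fusion result below needs none of these inputs.

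## 4 Analysis of the corrections

### 4.1 Gluon fusion

In one colour channel, let $K_s=\sigma^{3,0}/\sigma^{2,0}$ and $K_w=\sigma^{2,1}/\sigma^{2,0}$ be the relative NLO corrections, and write

$$\sigma^{3,1}=\sigma^{2,0}\,(K_sK_w+\Delta).$$

There is no tree-level interference and no soft-photon term. The QCD amplitudes are equal for the two members of a doublet. The one-loop amplitudes therefore cancel from $\Delta$, and (17) gives

$$\Delta=-2m^2d_s\sum_{V,j}(d_V)_{jf}\,{\rm Re}\,I_0^{(1)}+\frac{\mathcal S_1(\beta\delta)-\delta\,\mathcal S_1\beta}{\beta}-2(d_sd_f+\nu_f)\ln\beta .\tag{18}$$

Here $\delta=-2m\sum_{V,j}(d_V)_{jf}{\rm Re}\,I_0^{(0)}$ is the one-loop EW potential correction. The total EW strength is $d_f=\sum_j(d_w)_{jf}$, which equals $-\frac34\alpha_2-\alpha_1Y_f^2$ for left-handed and $-\alpha_1Y_f^2$ for right-handed squarks.

The logarithm follows from (15) with $n=-d/2+n^{\rm ann}$. Its annihilation part is

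$$\nu_f\big|_{\mathbf 1}=-\alpha_s\alpha_1\chi_fY_f\sum_j\chi_jY_j,\qquad \nu_f\big|_{\mathbf 8}=\frac{\alpha_s}{8}\chi_f\sum_j\chi_jd_j ,$$

where the sums run over the degenerate diagonal pairs.

For $M_V\ll p$ one has $\delta=-\pi d_f/(2\beta)$, and $\Delta$ is elementary. With $c=2-2\ln2$,

$$\begin{aligned}\Delta={}&-\frac{\pi^2d_sd_f}{12\beta^2}-\frac{\alpha_sd_f}{2\beta}\Big\{6\Big[2c\ln\frac{2m\beta^2}{\mu}-c^2-4+\frac{\pi^2}3\Big]-c\,C_R\Big\}\\&-2(d_sd_f+\nu_f)\ln\beta .\end{aligned}\tag{19}$$

As an illustration, take an isolated left-handed doublet with $\alpha_s=0.082$, $\alpha_2=0.032$, $\alpha_1=0.0106$, $\mu=m$ and $\beta=0.3$. Then $\delta\simeq13\%$, while (19) gives $\Delta\simeq-8\%$ in the singlet and $-7\%$ in the octet. Multiplying partonic $K$-factors is thus a poor approximation. The boson masses also matter: for $m=2$ TeV, the function $\varphi$ for $M=M_W$ lies $12\%$ below its massless value.

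The comparison is different for hadronic $K$-factors. Consider the model luminosity $\exp[-E/(m\bar\beta^2)]$. The energy integral is then a Laplace transform, so $\mathcal S$ becomes a number and cancels from the difference. With the Born weight,

$$\langle\beta^{-1}\rangle=\frac{2}{\sqrt\pi\,\bar\beta},\qquad\langle\beta^{-2}\rangle=\frac2{\bar\beta^2}.$$

In the massless limit this gives

$$\Delta_{\rm had}=\Big(\frac{\pi^2}3-\pi\Big)\frac{d_sd_f}{\bar\beta^2}-2(d_sd_f+\nu_f)\ln\bar\beta .\tag{20}$$

For the same couplings and $\bar\beta=0.3$, this is about $+1\%$ in the singlet and $-0.3\%$ in the octet. Within this model, and up to the undetermined constant, the product of hadronic $K$-factors in each colour channel is accurate to about one percent. The additive combination misses the whole term $K_sK_w$.

### 4.2 Quark–antiquark annihilation

In this channel (17) also contains two-loop QCD corrections to the tree-level interference. They depend on how the interference is divided between singlet and octet, which colour-summed cross sections do not reveal.

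Pairs of opposite chirality give the simplest example. Gluino exchange has colour eigenvalue $\frac43$ in the singlet and $-\frac16$ in each of the eight octet states. Neutralino exchange has eigenvalue one in both. Hence $\sigma^{1,1}_{\mathbf 8}=-\sigma^{1,1}_{\mathbf 1}$, and the tree-level interference vanishes in the sum. At two loops the first line of (16) nevertheless gives

$$\sigma^{3,1}\supset\sigma^{1,1}_{\mathbf 1}\,\frac{\pi^2\alpha_s^2}{12\beta^2}\big(D_{\mathbf 1}^2-D_{\mathbf 8}^2\big)=\frac{7\pi^2\alpha_s^2}{48\beta^2}\,\sigma^{1,1}_{\mathbf 1}.\tag{21}$$

This term is as singular as any at this order, and no rescaling of the colour-summed tree-level interference can produce it.

## 5 Conclusions

We have extended the EW contribution to squark–anti-squark production from $\mathcal O(\alpha_s^2\alpha)$ to the threshold-singular part of $\mathcal O(\alpha_s^3\alpha)$, for S- and P-waves and both colour channels. The weak-boson masses and the doublet splitting are kept exactly in all power-enhanced terms. The leading EW potential correction is given to all orders in $\alpha_s/\beta$.

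For gluon fusion the singular terms support a multiplicative combination of the NLO corrections at the hadronic level, with the remainder (18) fixing what the partonic product misses. In $q\bar q$ annihilation the tree-level interference has to be resolved in colour. The two-loop constant, the region far above threshold and a numerical study with parton densities remain open.

## Appendix A: Distorted-wave integrals

The standard Coulomb solutions, in the normalization of Section 3.2, are

$$u_l=r^{l+1}e^{-ipr}\,{}_1F_1(l+1-i\eta;2l+2;2ipr),$$

$$w_l=\frac{r^{l+1}}{(2l+1)!}\int_\kappa^\infty ds\,e^{-sr}(s^2-\kappa^2)^l\Big(\frac{s-\kappa}{s+\kappa}\Big)^{md_s/2\kappa}.$$

The second line is the Laplace representation of Tricomi's function. It holds for ${\rm Re}\,N>0$ and is continued analytically otherwise. The radial integral is the classical transform

$$\int_0^\infty dr\,e^{-yr}r^lu_l=(2l+1)!\,(y+ip)^{-l-1-i\eta}(y-ip)^{-l-1+i\eta},$$

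of the kind long used in distorted-wave calculations [17]. Set $y=s+M$, $P=s^2-\kappa^2$, $Q=y^2+p^2$ and $T=p^{-1}\arctan(p/y)$. Then

$$I_l=\int_\kappa^\infty ds\,\frac{P^l}{Q^{l+1}}\,\Phi,\qquad\Phi=\exp\Big\{md_s\Big[\frac1{2\kappa}\ln\frac{s-\kappa}{s+\kappa}+T\Big]\Big\}.\tag{A.1}$$

Substitute $x=(s-\kappa)/(s+\kappa)$, so that $y\pm ip=B_\pm(1-z_\pm x)/(1-x)$. All powers of $1-x$ cancel, leaving

$$\int_0^1dx\,x^{N-1}(1-z_+x)^{-l-1-i\eta}(1-z_-x)^{-l-1+i\eta}.$$

This is Euler's integral for $F_1/N$, which proves (10). For $M,p>0$ and real or imaginary $\kappa\neq0$, the points $z_\pm$ lie off the cut.

**S-wave.** Since $T'=-1/Q$, we have $I_0^{(0)}=T(\kappa)$, and the term $T$ in the exponent contributes $\frac12T(\kappa)^2$ to $I_0^{(1)}$. The logarithm contributes

$$\frac1{B_+B_-}\int_0^1\frac{dx\,\ln x}{(1-z_+x)(1-z_-x)}=-\frac{{\rm Li}_2(z_+)-{\rm Li}_2(z_-)}{4i\kappa p},$$

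where we used $z_+-z_-=4i\kappa p/(B_+B_-)$.

**P-wave.** Differentiation verifies

$$\frac P{Q^2}=\frac\zeta Q+h',\qquad h=-\frac{(s-\kappa)\,[(M-\kappa)y+p^2]}{2p^2Q},\qquad\frac{\Phi'}{\Phi}=md_s\Big(\frac1P-\frac1Q\Big).$$

Integration by parts gives

$$I_1=\zeta I_0-\frac{M-\kappa}{2p^2}-md_s\int_\kappa^\infty ds\,h\,\Phi\Big(\frac1P-\frac1Q\Big).$$

At first order we may set $\Phi=1$. The remaining integrals are

$$-\int_\kappa^\infty ds\,\frac hP=\frac1{4p^2}\ln\frac{B_+B_-}{4\kappa^2},\qquad\int_\kappa^\infty ds\,\frac hQ=\frac{2\kappa I_0^{(0)}-1}{4p^2}.$$

This completes (11).

**Equal thresholds.** Put $\kappa=-ip$ and $t=\tan\theta$. Then $z_+=1+it$, $z_-=1/(1-it)$ and $I_0^{(0)}=\frac{i}{2p}\ln(1-it)$. Applying the inversion formula to ${\rm Li}_2(z_-)$ and the reflection formula to ${\rm Li}_2(1+it)$ gives

$$4p^2\,{\rm Re}\,I_0^{(1)}=\theta^2-\ln^2\cos\theta-2\ln\cos\theta\,\ln t+\tfrac12{\rm Li}_2(-t^2).$$

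Landen's identity and one more reflection turn this into $\varphi$. The other entries of (12) follow directly from (11).

## Appendix B: Soft function and bremsstrahlung integrals

Up to a constant, the two-loop QCD soft function underlying Eq. (A.1) of [3] is [2, 18]

$$\begin{aligned}s_2=\frac{s_1^2}2+\Big(\frac{\alpha_s}{4\pi}\Big)^2\Big\{&C\Big[-\frac{b_0}3L^3+\Big(\frac{67}3-\pi^2-\frac{10}9n_l\Big)L^2+\Big(42\zeta_3-\frac{404}9+\frac{56}{27}n_l\Big)L\Big]\\ &+C_R\Big[b_0L^2+\Big(2\pi^2-\frac{98}3-12\zeta_3+\frac{20}9n_l-4b_0\Big)L\Big]\Big\}.\end{aligned}$$

In (17), all terms except those from massive exchange are powers of $E$, for which

$$\mathcal I^\epsilon E^n=\frac{\Gamma(1+n)}{\Gamma(1+n+\epsilon)}E^{n+\epsilon}.\tag{B.1}$$

For $n=0$ this reproduces the soft–Coulomb $1/\beta$ terms in Eq. (A.1) of [3]. For $n=\frac12$ it reproduces the soft terms in their Eq. (A.2). The difference of these two cases gives the braces in (19).

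For massive exchange with equal thresholds, apply (B.1) to the power series of $\theta=\arctan t$, where $t^2\propto E$, and continue in $t$:

$$\mathcal I^\epsilon\theta=E^\epsilon\,\frac{\Gamma(\frac32)}{\Gamma(\frac32+\epsilon)}\;t\;{}_2F_1\big(\tfrac12,1;\tfrac32+\epsilon;-t^2\big).$$

Pfaff's transformation turns the hypergeometric function into an incomplete beta function. Hence

$$\mathcal I^\epsilon\big[2p\,{\rm Re}\,I_0^{(0)}\big]=E^\epsilon\,\frac{\Gamma(\frac12)}{\Gamma(\frac12+\epsilon)}\,\Lambda(\epsilon),\qquad\Lambda(\epsilon)=\int_0^\theta d\vartheta\,\Big(\frac{\sin\vartheta}{\sin\theta}\Big)^{2\epsilon}.\tag{B.2}$$

The two $\epsilon$-derivatives needed in (6) are log-sine integrals.

For the P-wave we use $\mathcal I^\epsilon(EF)=E\,\mathcal I^\epsilon F-\epsilon\,\mathcal I^{\epsilon+1}F$ and the recursion

$$(2\epsilon+2)\sin^2\theta\,\Lambda(\epsilon+1)=(2\epsilon+1)\Lambda(\epsilon)-\sin\theta\cos\theta .$$

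They give

$$\mathcal I^\epsilon\big[2p^3\,{\rm Re}\,I_1^{(0)}\big]=\frac{p^2E^\epsilon\,\Gamma(\frac12)}{(1+\epsilon)\,\Gamma(\frac12+\epsilon)}\Big\{\Lambda+\frac{2+\epsilon}{t^2}\Big[\Lambda-\frac t{1+2\epsilon}\Big]\Big\}.\tag{B.3}$$

Both (B.2) and (B.3) reduce to (B.1) for $t\to0$ and for $t\to\infty$.

For $W$ exchange between unequal thresholds, $F=p^{2l+1}{\rm Re}\,I_l^{(0)}$ is the elementary function given by (11), taken at fixed $E_j-E$. It is inserted into

$$\mathcal I^\epsilon F=\frac{E^\epsilon}{\Gamma(1+\epsilon)}\Big\{F(E)+\epsilon\int_0^1dx\,x^{\epsilon-1}\big[F(E-xE)-F(E)\big]\Big\},\tag{B.4}$$

whose expansion in $\epsilon$ involves only convergent one-dimensional integrals.
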